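\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{On the 3D compressible Navier--Stokes equations in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous barotropic gas in a periodic layer of thickness $\eps$, with constant shear viscosity and bulk viscosity $b\rho^\beta$, $\beta>1$. We prove a compressible counterpart of the Raugel--Sell theorem. Solutions are global if the initial density is bounded above and below, the energy per unit volume is bounded, and the mean square of the velocity gradient is at most $c_0\eps^{-2}$. This size is scale-critical, and the density may vary arbitrarily across the layer. We also treat vacuum, treat constant viscosities in domains that are thin in two directions, and identify the limit $\eps\to0$ as a multi-layer system. The main step is to bound the source in the continuity equation in $L^1_tL^\infty_x$ without differentiating the density.
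\end{abstract}

\maketitle

\section{Introduction and mathematical model}

This article concerns the global solvability, for large data, of the equations of a viscous barotropic gas in the layer $\Omega=\T^2\times(\R/\eps\Z)$, where $\T=\R/\Z$ and $0<\eps\le1$. The density $\rho\ge0$ and the velocity $u$ satisfy
\begin{gather}
\partial_t\rho+\dv(\rho u)=0, \tag{CON}\label{CON}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda)\dv u\big), \tag{MOM}\label{MOM}\\
P=\rho^\gamma,\qquad \lambda=b\rho^\beta, \tag{LAW}\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0). \tag{INI}\label{INI}
\end{gather}
Here $\mu>0$ and $\gamma>1$ are constants. We consider the law of Vaigant and Kazhikhov, with $\beta>1$ and $b>0$, as well as constant viscosities, for which $\beta=0$ and $b\ge-\frac23\mu$.

Let $\nu=2\mu+\lambda$, let $F=\nu\dv u-P$ be the effective viscous flux, and set $\Theta(\rho)=\int_1^\rho\nu(\xi)\,d\xi/\xi$. Where $\rho>0$, equation \eqref{CON} reads
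\begin{equation}\label{source}
(\partial_t+u\cdot\nabla)\Theta(\rho)+P=-F .
\end{equation}
The pressure opposes compression, but the source $F$ has no sign. Its accumulation along particle paths is what has to be controlled.

For incompressible fluids, Raugel and Sell \cite{RS} showed that a thin domain carries global strong solutions with large data. The admissible class was enlarged in \cite{TZ,If}, among other works. Kukavica and Ziane \cite{KZ} reached $\|\nabla u_0\|_{L^2(\Omega)}\sim\eps^{-1/2}$ up to a logarithm, with no separate bound on the energy. Inhomogeneous incompressible fluids were considered by Liao \cite{Li}.

For compressible fluids, the classical global results in three dimensions need small data or small energy \cite{MaNi,Ho,HLX}, and their thresholds are not designed to be uniform over thin domains. Smooth solutions with constant viscosities can implode \cite{MRRS}. Large data are understood in one dimension \cite{KS}, and in two dimensions when $\lambda=b\rho^\beta$. The latter theory began with Vaigant and Kazhikhov \cite{VK} for $\beta>3$, and Huang and Li \cite{HL} reached $\beta>\frac43$. Very recently, Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2} treated $\beta>1$ and more general laws. The endpoint $\beta=1$ was obtained in \cite{FHL,LLY}, and a heat-conducting version in \cite{LS}. In thin three-dimensional domains, the closest works we know are those of Bella, Feireisl and Novotn\'y \cite{BFN} and of Maltese and Novotn\'y \cite{MN}. They prove that weak solutions converge to a strong solution of the lower-dimensional system when the data converge to lower-dimensional data. They give no regularity for the three-dimensional flow. To our knowledge, it has remained open whether the Raugel--Sell theorem has a compressible counterpart.

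We prove such a theorem, at the critical size of the data. In seeking a direct bound on the source, we follow the work of Jang, Jayanti and Kukavica \cite{JJK} on the Pitaevskii model of superfluidity. There the continuity equation has a source that involves derivatives of a parabolic unknown. They confine the density by bounding this source in $L^1_tL^\infty_x$, using parabolic regularity with a time exponent slightly above one. The density is never differentiated, and their argument passes from two dimensions to three. We bound the source in \eqref{source} in the same norm. Avoiding derivatives of $\rho$ is essential here, because $\partial_3\rho$ may be of order $1/\eps$ or larger. Our parabolic operator has rough coefficients, and our bound rests on Hoff's estimate for the acceleration \cite{Ho}.

Data of critical size bring a further difficulty. Our bound on the density grows with the number of scales that the flow has passed through. A larger density allows the flow to create smaller scales, and scales below $\eps$ are genuinely three-dimensional. We resolve this with a bootstrap whose parameters depend on time. It shows that viscosity moves the flow away from the scale $\eps$ faster than compression can bring it back.

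Section~\ref{sec:main} contains the results and the strategy. The a priori estimates occupy Section~\ref{sec:apriori}, and the solutions are constructed in Section~\ref{sec:construction}.

\subsection{Notation}
Spatial integrals are normalized: $\int f=\eps^{-1}\int_\Omega f\,dx$. The norms $\|f\|_p$ and $\|f\|_{H^1}$ refer to this probability measure. The average of $f$ in $x_3$ is $\langle f\rangle$, and $f_k$, $k\in\Z^2$, are the Fourier coefficients of $\langle f\rangle$. We write
\[
\dot f=\partial_tf+u\cdot\nabla f,\qquad d=\dv u,\qquad \omega=\curl u,\qquad G=(F,\omega).
\]
Note that $\nu\ge\mu$ and $|\rho\nu'|\le\beta\nu$. Constants $C$, and those implied by $\lesssim$, depend only on $\mu,b,\beta,\gamma$ and on the numbers $M,a$ in Theorem~\ref{thm:main}, unless stated otherwise. They may change from line to line.

\section{Main result and discussion}\label{sec:main}

\subsection{Weak solutions and the existence theorem}

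\begin{mydef}
A global weak solution is a pair $(\rho,u)$ with $0\le\rho\in L^\infty((0,\infty)\times\Omega)$ and $u\in L^\infty(0,\infty;H^1(\Omega))$ that satisfies \eqref{CON}--\eqref{INI} in the sense of distributions on $[0,\infty)\times\Omega$.
\end{mydef}

For $M,A\ge1$, we consider data $\rho_0\in L^\infty$ and $u_0\in H^1$ such that
\begin{equation}\label{H}
0\le\rho_0\le M,\qquad \int\rho_0\ge\frac1M,\qquad \int\rho_0|u_0|^2\le M,\qquad \int|\nabla u_0|^2\le A .
\end{equation}

\begin{thm}[Global existence in thin layers]\label{thm:main}
Let $\beta>1$, $\gamma>1$, $M\ge1$ and $a\in(0,1]$. There is $c_0>0$, independent of $\eps$ and $A$, with the following property. Assume \eqref{H} and one of the conditions
\begin{enumerate}
\item[(a)] $\rho_0\ge1/M$ and $\eps^2A\le c_0$;
\item[(b)] $\eps^2A\le c_0\exp(-(\log A)^a)$.
\end{enumerate}
Then there is a global weak solution, and it satisfies
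\begin{equation}\label{conclusion}
\rho\le C(1+\log A)^{1/\beta},\qquad F,\omega\in L^{1+\delta}_{\rm loc}([0,\infty);W^{1,4}(\Omega))\quad\text{for }0\le\delta<\tfrac17 .
\end{equation}
In case {\rm(a)} we have $\sup_t\|\nabla u\|_2^2\le CA$, and $\rho$ is bounded away from zero on bounded time intervals. In case {\rm(b)} we have $\sup_t\|\nabla u\|_2^2\le CA\exp((\log A)^a)$. If the data are smooth and $\rho_0>0$, then the unique local smooth solution is global and obeys these bounds.
\end{thm}

\begin{thm}[Constant viscosities in thin rods]\label{thm:rod}
Let $\beta=0$ and $1/\eps\in\mathbb N$, and let the data be $\eps$-periodic in $x_2$ as well as in $x_3$. Then Theorem~\ref{thm:main} holds, with the density bound in \eqref{conclusion} replaced by $\rho\le C$.
\end{thm}

\begin{thm}[The thin limit]\label{thm:limit}
Let $\beta>1$, fix $M$ and $A$, and let $\eps_n\to0$. Let $(\rho^n,u^n)$ be the solutions in the layers of thickness $\eps_n$ with smooth data satisfying \eqref{H} and $\rho_0^n>0$. Along a subsequence, $\langle u^n\rangle\to v$ and $\langle F^n\rangle\to F$ in $L^2_{\rm loc}([0,\infty)\times\T^2)$. There are probability measures $\pi_{t,x}$, supported in a fixed bounded interval, such that $\langle\varphi(\rho^n)\rangle$ converges weakly-$*$ to $\overline\varphi=\int\varphi(\xi)\,d\pi_{t,x}(\xi)$ for all continuous $\varphi$. For all $\varphi\in C^1$,
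\begin{equation}\label{limit}
\begin{aligned}
\partial_t\overline\varphi+\dv(\overline\varphi\,v)&=\overline{(\varphi-\xi\varphi')\Gamma},\qquad \Gamma(\xi)=\frac{F+P(\xi)}{\nu(\xi)},\\
\partial_t(\overline\xi\,v)+\dv(\overline\xi\,v\otimes v)&=\nabla F-\mu\curl\curl v .
\end{aligned}
\end{equation}
The initial values are the weak limits of $\langle\varphi(\rho^n_0)\rangle$ and $\langle\rho^n_0u^n_0\rangle$.
\end{thm}

\begin{rem}
Condition (a) is critical. With unnormalized measure it reads $\|\nabla u_0\|_{L^2(\Omega)}\le c_0^{1/2}\eps^{-1/2}$. If $U$ is supported in the unit cube and $u_0=\eps^{-1}U(x/\eps)$, then
\[
\int|u_0|^2=\|U\|^2_{L^2(\R^3)},\qquad \eps^2\int|\nabla u_0|^2=\|\nabla U\|_{L^2(\R^3)}^2 .
\]
The parabolic rescaling that turns $u_0$ into $U$ preserves the viscosities and multiplies the pressure by $\eps^2$. Allowing every $c_0$ would therefore give global regularity for arbitrarily large three-dimensional profiles $U$ at high Mach number.
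\end{rem}

\begin{rem}
The solutions need not be close to solutions of the two-dimensional barotropic system. Taking $\varphi=1$ in \eqref{limit} gives $F=\nu_*\dv v-\nu_*\overline{P/\nu}$, where $\nu_*=1/\overline{\nu^{-1}}$. Thus the limit is a mixture of layers with a common velocity. Systems of this type arise in the homogenization of oscillating densities \cite{Hi,BH}.
\end{rem}

\begin{rem}
For data independent of $x_3$, global existence is contained in the works cited above, and we claim no novelty for it. We do not prove uniqueness of weak solutions. Layers with $\beta\le1$ and no-slip walls are not covered.
\end{rem}

\subsection{The strategy}

We first work with smooth data and $\rho_0>0$. We use the classical local theory \cite{VH,Ka}: there is a unique smooth solution with positive density on a maximal interval $[0,T_{\max})$, and if $T_{\max}<\infty$, then $\|\rho\|_{H^3}+\|u\|_{H^3}+\|1/\rho\|_\infty$ is unbounded there.

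Let $\ell_*$ be a large constant and put $c_0=e^{-\ell_*}$. No constant $C$ will depend on $\ell_*$, which is increased finitely many times. Set $\ell_0=\ell_*$ in case (a) and $\ell_0=\ell_*+(\log A)^a$ in case (b), so that $\eps^2A\le e^{-\ell_0}$. Define the nondecreasing functions
\[
s(t)=\min\{t+A^{-1},1\},\qquad \ell(t)=\ell_0+\log(As(t)),\qquad R(t)=\ell(t)^\sigma,
\]
where $\sigma=1/\beta$ if $\beta>1$ and $\sigma=\frac12$ if $\beta=0$. Thus $s^{1/2}$ is the viscous length at time $t$, and $\ell$ counts the scales already passed. With $g=\max\{\gamma-\beta,0\}$ and $m=\gamma+g$, let
\begin{equation}\label{XVZ}
X=1+\frac1{s\ell^2}+\int\Big(\frac{F^2}\nu+\mu|\omega|^2+\rho^m\Big),\qquad V=1+\int\rho|\dot u|^2,\qquad Z=\int|\nabla\dot u|^2 .
\end{equation}

\begin{mydef}[Bootstrap time]
Let $q=\max\{\gamma+2,1/a\}$. We denote by $T_*$ the supremum of all $T<T_{\max}$ such that, on $[0,T]$,
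\begin{equation}\label{B}
\rho\le R,\qquad sX\le e^{\ell/2},\qquad\text{and, in case {\rm(a)},}\quad \rho\ge e^{-\ell^q}\ \text{ for }t\le1 .
\end{equation}
\end{mydef}

Since $X(0)\lesssim A$, these inequalities are strict at $t=0$, and $T_*>0$. The identity $1/s=Ae^{\ell_0-\ell}$ shows that, for $t<T_*$,
\begin{equation}\label{thin}
\eps^2X\le e^{-\ell/2}.
\end{equation}
Hence three-dimensional error terms can absorb any fixed power of $\ell$.

A \emph{window} is an interval $I=[t_1,t_2]\subset[0,T_*)$ with $t_2-t_1\le s(t_1)$. On a window, $s$ changes by a factor of at most $2$ and $\ell$ by at most $1$, so in our estimates they may be evaluated at any of its points. For $f\ge0$,
\begin{equation}\label{sum}
\int_If\,dt\lesssim\ell^{-2}\ \text{ on every window}\quad\Longrightarrow\quad\int_{t_1}^{t_2}f\,dt\lesssim1+t_2-t_1 .
\end{equation}
Indeed, cover the time axis by consecutive maximal windows starting from $0$. The $j$-th one either has unit length or begins with $\ell=\ell_0+j\log2$.

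We estimate $h=\|G\|_\infty$ in two steps. First we bound the acceleration, allowing any polynomial loss in $\ell$. This bound is needed only for frequencies that differ from $X^{1/2}$ by a large power of $\ell$, so the loss enters the estimate of $h$ only through $\log\ell$. Then $h$ controls both $X$ and, through \eqref{source}, the density.

\subsection{Inequalities in thin domains}

The Poincar\'e inequality holds uniformly in $\eps$, since all nonzero frequencies are at least $2\pi$. By transference \cite[Ch.~VII]{SW}, so do the $L^p$ bounds for the Riesz transforms, $1<p<\infty$. We also need the following estimates. The last is a version of the Brezis--Gallouet inequality \cite{BG}.

\begin{lem}
Let $1\le\Lambda_1\le\Lambda_2\le1/\eps$. With absolute constants,
\begin{align}
\|f\|_4^4&\lesssim\|f\|_2^2\|f\|_{H^1}^2+\eps\|f\|_2\|\nabla f\|_2^3,\label{L4}\\
\|f\|_6&\lesssim\|f\|_2^{1/3}\|f\|_{H^1}^{2/3}+\eps^{1/3}\|\nabla f\|_2,\label{L6}\\
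\sum_{|k|\le\Lambda_2}|f_k|&\lesssim\Lambda_1\|f\|_2+\big(\log(2\Lambda_2/\Lambda_1)\big)^{1/2}\|\nabla f\|_2,\label{low}\\
\|f\|_\infty&\lesssim\Lambda_1\|f\|_2+\big(\log(2\Lambda_2/\Lambda_1)\big)^{1/2}\|\nabla f\|_2+\Lambda_2^{-1/2}\|\nabla f\|_4.\label{Linf}
\end{align}
\end{lem}

\begin{proof}
Tile $\Omega$ by boxes of height $\eps$ and horizontal side in $[\eps/2,\eps]$. The function $f'=f-\langle f\rangle$ has mean zero on each box. Applying the Sobolev and Morrey inequalities box by box, and normalizing the measure, we get
\[
\|f'\|_6\lesssim\eps^{1/3}\|\nabla f\|_2,\qquad\|f'\|_\infty\lesssim\eps^{1/2}\|\nabla f\|_4 .
\]
Now \eqref{L4} and \eqref{L6} follow from $\|f'\|_4^4\le\|f'\|_2\|f'\|_6^3$ and the two-dimensional Gagliardo--Nirenberg inequalities for $\langle f\rangle$. For \eqref{low}, apply the Cauchy--Schwarz inequality to $|k|\le\Lambda_1$ and to $\Lambda_1<|k|\le\Lambda_2$. For \eqref{Linf}, cut $\langle f\rangle$ smoothly at frequency $\Lambda_2$. The low part is covered by \eqref{low}. The high part is $\lesssim\Lambda_2^{-1/2}\|\nabla f\|_4$ by Bernstein's inequality, and so is $f'$.
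\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section the solution is smooth and all times lie in $[0,T_*)$. The estimates hold for both viscosity laws unless we say otherwise.

\subsection{Energy estimate}

Let $D=\int(\nu d^2+\mu|\omega|^2)$. Mass is conserved, and the energy identity gives
\begin{equation}\label{energy}
\int\big(\rho|u|^2+\rho^\gamma\big)+\int_0^tD\,dt'\lesssim1 .
\end{equation}
The momentum equation can be written as
\begin{equation}\label{flux}
\rho\dot u=\nabla F-\mu\curl\omega .
\end{equation}

\begin{lem}
We have
\begin{gather}
\|\nabla u\|_2^2\lesssim X,\qquad\int_{t_1}^{t_2}X\,dt\lesssim1+R(t_2)^g(t_2-t_1),\label{intX}\\
\|G\|_2^2\le\ell^CX,\qquad\|G\|_{H^1}^2\lesssim RV,\qquad\|\nabla G\|_4\lesssim\|\rho\dot u\|_4,\label{ell}\\
\|G\|_4^4+\|\nabla u\|_4^4\le\ell^C\big(XV+\eps X^{1/2}V^{3/2}\big),\label{quartic}\\
\|f\|_2^2\le\ell^C\Big(\int\rho|f|^2+\|\nabla f\|_2^2\Big)\quad\text{for }f\in H^1.\label{mass}
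\end{gather}
\end{lem}

\begin{proof}
Considering $\rho\le1$ and $\rho\ge1$ separately, we find
\begin{equation}\label{power}
P^2/\nu\lesssim\rho^m\lesssim P+P^2/\nu .
\end{equation}
Since $\int\rho^m\lesssim R^g$, it follows that $\mu\|\nabla u\|_2^2\le D\lesssim X\lesssim D+R^g+(s\ell^2)^{-1}$. Then \eqref{intX} follows from \eqref{energy} and \eqref{sum}.

The first bound in \eqref{ell} holds because $\nu\le\ell^C$. Taking the divergence and the curl of \eqref{flux} gives $\|\nabla G\|_p\lesssim\|\rho\dot u\|_p$ for $p=2,4$. The mean of $\omega$ vanishes. For the mean of $F$, note that $\int d=0$ gives $\int F/\nu=-\int P/\nu$, which is bounded. Also $\int1/\nu\gtrsim1$, since $\rho\le2M$ on at least half of $\Omega$. Therefore $|\int F|\lesssim1+\|\nabla F\|_2$, and \eqref{ell} follows.

For \eqref{quartic}, use $\|\nabla u\|_4\lesssim\|d\|_4+\|\omega\|_4\lesssim\|G\|_4+R^\gamma$ together with \eqref{L4} and \eqref{ell}. Finally, \eqref{mass} follows from the Poincar\'e inequality and
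\[
M^{-1}\Big|\int f\Big|\le\int\rho|f|+R\,\Big\|f-\int f\Big\|_1 .\qedhere
\]
\end{proof}

\subsection{Higher-order energy estimates}

The multipliers in the next lemma are those of Hoff \cite{Ho}.

\begin{lem}
For almost every $t$,
\begin{align}
X'+V&\le C(1+h)X,\label{X1}\\
X'+\tfrac12V&\le\ell^CX^2,\label{X2}\\
V'+\tfrac\mu2Z&\le\ell^CXV.\label{V1}
\end{align}
\end{lem}

\begin{proof}
Multiplying \eqref{flux} by $\dot u$ gives
\begin{equation}\label{Vid}
V-1=-\int\big(F\dv\dot u+\mu\,\omega\cdot\curl\dot u\big).
\end{equation}
Here $\dv\dot u=\dot d+O(|\nabla u|^2)$ and $\curl\dot u=\dot\omega+O(|\nabla u|^2)$. From $d=(F+P)/\nu$ we get
\[
(F^2/\nu)^{\cdot}=2F\dot d-2F(P/\nu)^{\cdot}-F^2(1/\nu)^{\cdot}.
\]
Since $\dot\rho=-\rho d$ and $P/\nu\le|d|+|F|/\nu$, the last two terms are $O\big(|F||d|(|d|+|F|/\nu)\big)$. Using $\frac d{dt}\int f=\int(\dot f+fd)$, we obtain
\[
\frac d{dt}\int\Big(\frac{F^2}\nu+\mu|\omega|^2\Big)+2(V-1)\lesssim\mathcal N:=\int|G|\Big(|\nabla u|^2+\frac{F^2}{\nu^2}\Big).
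\]
Next, $\frac d{dt}\int\rho^m=-(m-1)\int\rho^md$. Where $d<0$, we have $P<|F|$ and $|d|\le|F|/\nu$. So \eqref{power} gives $-\rho^md\lesssim F^2/\nu+|F|^3/\nu^2$. The term $(s\ell^2)^{-1}$ is nonincreasing, and altogether
\[
X'+V\le C(X+\mathcal N).
\]
The bound $\mathcal N\lesssim hX$ proves \eqref{X1}. Alternatively, \eqref{ell}, \eqref{quartic} and Young's inequality give
\[
C\mathcal N\le\ell^C\big(XV^{1/2}+\eps^{1/2}X^{3/4}V^{3/4}\big)\le\tfrac12V+\ell^C\big(X^2+\eps^2X^3\big).
\]
By \eqref{thin}, this proves \eqref{X2}.

For \eqref{V1}, write \eqref{flux} as $\rho\dot u_i=\partial_j\Sigma_{ij}$, with $\Sigma_{ij}=F\delta_{ij}+\mu(\partial_ju_i-\partial_iu_j)$. Applying $\partial_t+\dv(u\,\cdot)$ yields
\[
\rho\ddot u_i=\partial_j\big(\dot\Sigma_{ij}+d\,\Sigma_{ij}-\Sigma_{ik}\partial_ku_j\big).
\]
Moreover,
\begin{equation}\label{Fdot}
\dot F=\nu\dv\dot u+O\big(\nu|\nabla u|^2+P|d|\big),\qquad(\partial_ju_i)^{\cdot}=\partial_j\dot u_i+O(|\nabla u|^2).
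\end{equation}
We multiply by $\dot u_i$ and integrate, which gives
\[
\tfrac12V'+\int\big(\nu(\dv\dot u)^2+\mu|\curl\dot u|^2\big)\le\ell^C\int\big(1+|\nabla u|^2+|G|^2\big)|\nabla\dot u| .
\]
The integral on the left is at least $\mu Z$. By \eqref{quartic},
\[
V'+\mu Z\le\ell^C\big(XV+\eps X^{1/2}V^{3/2}\big)\le\ell^CXV+\eps^2V^2 .
\]
Finally, \eqref{Vid} implies $V^2\le2+\ell^CXZ$. By \eqref{thin}, $\eps^2V^2\le2+\frac\mu2Z$ once $\ell_*$ is large.
\end{proof}

\subsection{Parabolic regularity for the acceleration}

Define
\[
\mathcal A=X^{-1/4}\|\rho\dot u\|_4 .
\]
The first lemma is a density-weighted interpolation in the spirit of Desjardins \cite{De}. It is the only estimate in this section whose proof distinguishes cases (a) and (b).

\begin{lem}
We have
\begin{equation}\label{interp}
\mathcal A\le\ell^CV^{1/8}(V+Z/X)^{3/8}.
\end{equation}
\end{lem}

\begin{proof}
Put $w=\dot u$, $\Lambda=X^{1/2}\in[1,1/\eps]$ and $Y=(V+Z/X)^{1/2}$, so that $Z^{1/2}\le\Lambda Y$. Let $w_\flat$ be the part of $\langle w\rangle$ with $|k|\le\Lambda$, and let $w_\sharp=w-w_\flat$. All frequencies of $w_\sharp$ are at least $\Lambda$. Using also \eqref{L6}, we get
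\[
\|w_\sharp\|_2\le Y,\qquad\|w_\sharp\|_6\lesssim\Lambda^{2/3}Y,\qquad\|\sqrt\rho\,w_\flat\|_2\le\ell^CY .
\]
Let $\Lambda_0=\max\{1,\Lambda e^{-\ell^q}\}$. We claim that $\Lambda_0\|w\|_2\le\ell^C\Lambda Y$.

If $\Lambda_0=1$, this follows from \eqref{mass}. Otherwise $\log\Lambda>\ell^q$. This is impossible for $t\ge1$, when $X\le e^{\ell/2}$. It is also impossible in case (b), where $X\le Ae^{\ell/2}$ and $\log A\le\ell^q$. So the last inequality in \eqref{B} applies, and $\Lambda_0\|w\|_2\le\Lambda V^{1/2}$. The claim is proved.

Now \eqref{low} gives $\|w_\flat\|_\infty\le\ell^C\Lambda Y$. Since
\[
\|\rho w_\flat\|_6^6\le R^5\|w_\flat\|_\infty^4\|\sqrt\rho\,w_\flat\|_2^2 ,
\]
we conclude that $\|\rho w\|_6\le\ell^C\Lambda^{2/3}Y$. The inequality $\|\rho w\|_4\le\|\rho w\|_2^{1/4}\|\rho w\|_6^{3/4}$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:crude}
On every window $I$, we have $\int_I(X+\mathcal A)\,dt\le\ell^C$.
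\end{lem}

\begin{proof}
The bound for $X$ is contained in \eqref{intX}. Put $W=s^{-2}+V$. Since $\ell^{-2}\le sX\le e^{\ell/2}$, the function $\log X$ varies by $O(\ell)$ on a window. Dividing \eqref{X2} by $X$ and integrating, we find
\begin{equation}\label{Wint}
\int_I\frac WX\,dt\le\ell^C,\qquad\text{and hence}\qquad\int_IW\,dt\lesssim\frac{e^\ell}s .
\end{equation}
By \eqref{V1}, we also have
\begin{equation}\label{W1}
W'+\tfrac\mu2Z\le\ell^CXW .
\end{equation}
Let $t_*=e^{-8\ell_0}/A$. It suffices to treat windows that lie on one side of $t_*$.

\emph{After the initial layer.} For $t\ge t_*$, put $\eta=s(t)e^{-8\ell(t)}\le t_*$. Then $J=[t-\eta,t]$ is a window, and $\ell^C\int_JX\,dt'\le1$ by \eqref{B}. Therefore \eqref{W1} and \eqref{Wint} give
\[
W(t)\lesssim\min_JW\lesssim e^{9\ell}s^{-2}.
\]
Thus $0\le\log(s^2W)\lesssim\ell$ for $t\ge t_*$. Dividing \eqref{W1} by $W$, we obtain $\int_IZ/W\,dt\le\ell^C$. By \eqref{interp},
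\[
\mathcal A\le\ell^C(W+Z/X)^{1/2}\le\ell^C\Big(X+\frac WX+\frac ZW\Big),
\]
which has the required integral.

\emph{In the initial layer.} For $t\le t_*$, we have $s\approx1/A$, $\ell\le\ell_0+1$ and $\ell^CXt\le1$. Hence $(tW)'+\frac\mu2tZ\le2W$, and \eqref{Wint} gives
\[
\int_I(W+tZ)\,dt\lesssim Ae^{\ell_0}.
\]
Since $1/X\lesssim\ell^2/A$ and $At\le1$, estimate \eqref{interp} implies
\begin{equation}\label{layer}
\mathcal A\le\ell^C(At)^{-3/8}(W+tZ)^{1/2}.
\end{equation}
The right side lies in $L^{1+\delta}_t$ for $\delta<\frac17$. A similar margin above the exponent one appears in \cite{JJK}. Here $\int_0^{t_*}(At)^{-3/4}dt=4e^{-2\ell_0}/A$, and the Cauchy--Schwarz inequality gives $\int_I\mathcal A\,dt\le\ell^C$.
\end{proof}

\subsection{The source in $L^1_tL^\infty_x$}

\begin{lem}
There is a function $r\ge0$ such that
\begin{equation}\label{hpoint}
h\lesssim(RV\log\ell)^{1/2}+r,\qquad\int_{t_1}^{t_2}r\,dt\lesssim1+t_2-t_1 .
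\end{equation}
\end{lem}

\begin{proof}
Let $K=\ell^N$, with $N$ to be fixed. Apply \eqref{Linf} to $G$ with
\[
\Lambda_1=\max\{1,X^{1/2}/K\},\qquad\Lambda_2=KX^{1/2}.
\]
By \eqref{thin}, $\Lambda_2\le1/\eps$ when $\ell_*$ is large. Since $\Lambda_2/\Lambda_1\le K^2$, estimate \eqref{ell} gives
\[
h\lesssim(NRV\log\ell)^{1/2}+r,\qquad r=K^{-1/2}\big(\ell^CX+\mathcal A\big).
\]
The exponents here and in Lemma~\ref{lem:crude} do not depend on $N$. We may therefore fix $N$ so that $\int_Ir\,dt\le\ell^{-2}$ on every window. Then \eqref{sum} applies.
\end{proof}

\begin{lem}\label{lem:sharp}
We have
\begin{equation}\label{Xsharp}
\log(sX)\lesssim R\log\ell .
\end{equation}
Moreover, with $R$ and $\ell$ evaluated at $t_2$,
\begin{equation}\label{hsharp}
\int_{t_1}^{t_2}h\,dt\lesssim(R\ell\log\ell)^{1/2}+R^{1+g}(\log\ell)(t_2-t_1).
\end{equation}
\end{lem}

\begin{proof}
Divide \eqref{X1} by $X$, insert \eqref{hpoint}, and use Young's inequality. This gives
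\[
(\log X)'+\frac V{2X}\lesssim R(\log\ell)X+r .
\]
Fix $t_2$, and evaluate $R$, $\ell$ and $\tau=R^{-g}\le1$ at $t_2$. On an interval $[t',t'']\subset[0,t_2]$ of length at most $\tau$, the integrals of $X$ and $r$ are $O(1)$. Hence
\begin{equation}\label{step}
\log X(t'')+\frac12\int_{t'}^{t''}\frac VX\,dt\le\log X(t')+CR\log\ell .
\end{equation}

To prove \eqref{Xsharp} at $t_2$, take $t''=t_2$ and put $\eta=s(t_2)\tau/2$. If $t_2\le\eta$, then $s(t_2)\le2/A$, and we take $t'=0$. Otherwise \eqref{intX} provides $t'\in[t_2-\eta,t_2]$ with $X(t')\lesssim1/\eta$. In both cases $s(t_2)X(t')\lesssim R^g$, and \eqref{Xsharp} follows.

Now insert \eqref{Xsharp} at $t'$ and the lower bound $X\ge(s\ell^2)^{-1}$ at $t''$ into \eqref{step}. We get
\[
\int_{t'}^{t''}\frac VX\,dt\lesssim\log\frac{s(t'')}{s(t')}+R\log\ell .
\]
Writing $V^{1/2}=(V/X)^{1/2}X^{1/2}$ in \eqref{hpoint}, we deduce
\[
\int_{t'}^{t''}h\,dt\lesssim(R\log\ell)^{1/2}\Big(\log\frac{s(t'')}{s(t')}+R\log\ell\Big)^{1/2}.
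\]
Split $[t_1,t_2]$ into consecutive pieces of length $\tau$, the last possibly shorter. On the first piece the logarithm of the ratio is at most $\ell$, and $R\log\ell\lesssim\ell$ because $\sigma<1$. There are at most $(t_2-t_1)/\tau$ other pieces. On each of them $s(t')\ge\tau$, so $s(t'')\le2s(t')$. Summing gives \eqref{hsharp}.
\end{proof}

\subsection{Ensuring a global-in-time bound on the density}

\begin{lem}\label{lem:close}
Under the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:rod}, and for $\ell_*$ large, $T_*=T_{\max}$.
\end{lem}

\begin{proof}
By continuity, it suffices to improve the three inequalities in \eqref{B}. Since $\sigma<1$, estimate \eqref{Xsharp} gives $sX\le e^{\ell/4}$.

For $\rho\le1$ we have $\Theta(\rho)\le\mu\log\rho$. Integrating \eqref{source} along particle paths, we therefore obtain
\begin{equation}\label{lower}
\mu\log\min\{\rho(t,x),1\}\ge\min\{\Theta(\inf\rho_0),0\}-\int_0^t(h+R^\gamma)\,dt' .
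\end{equation}
In case (a) and for $t\le1$, \eqref{hsharp} shows that the right side is at least $-C\ell^{\gamma+1}$. This improves the third inequality, because $q\ge\gamma+2$.

For the upper bound we use the damping by the pressure, as in Zlotnik's lemma \cite{Zl}.

\emph{The layer, $\beta>1$.} Suppose that $\rho(t_2,x)\ge\frac34R$, where $R=R(t_2)>2M$. Follow the particle backwards to the last time $t_1$ at which its density equals $R/2$. By \eqref{source} and \eqref{hsharp},
\[
R^\beta+R^\gamma(t_2-t_1)\lesssim(R\ell\log\ell)^{1/2}+R^{1+g}(\log\ell)(t_2-t_1).
\]
Here $R^\beta=\ell$, while $(R\ell\log\ell)^{1/2}=o(\ell)$. Also $1+g<\gamma$, because $\beta>1$ and $\gamma>1$. For large $\ell_*$ this is a contradiction, so $\rho<\frac34R$.

\emph{The rod, $\beta=0$.} By uniqueness, the solution is $\eps$-periodic in $x_2$. A Galilean transformation preserves \eqref{H} and lets us assume $\int\rho u=0$. Let $[f]$ denote the average in $(x_2,x_3)$. Following the one-dimensional theory \cite{KS}, let $\psi(t,x_1)$ be the periodic function of mean zero with $\partial_1\psi=[\rho u_1]$. By \eqref{energy}, $|\psi|\lesssim1$.

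Average the first component of \eqref{flux} over cross-sections and integrate in $x_1$. Since $\int F=-\int P$, we find
\[
[F]=\partial_t\psi+[\rho u_1^2]-\kappa,\qquad \kappa(t)=\int(\rho u_1^2+P)\lesssim1 .
\]
Thus \eqref{source} becomes
\begin{equation}\label{rod}
(\nu\log\rho+\psi)^{\cdot}+P=\kappa+\mathcal R,\qquad\mathcal R=u_1[\rho u_1]-[\rho u_1^2]-(F-[F]).
\end{equation}

Let $\osc f$ be the largest oscillation of $f$ on a cross-section. Morrey's inequality on cubes of side $\eps$, together with the periodicity in $x_2$, gives $\osc f\lesssim\eps^{3/4}\|\nabla f\|_4$. By \eqref{thin}, $\eps^{3/4}X^{1/4}\le e^{-\ell/8}$. Also
\[
\|\nabla u\|_4^2\lesssim\|d\|_4^2+\|\omega\|_4^2\le\ell^C(1+h)X^{1/2}.
\]
Consequently,
\[
\osc F\lesssim e^{-\ell/8}\mathcal A,\qquad\osc u\le\ell^Ce^{-\ell/8}(1+h)^{1/2}.
\]
The one-dimensional Sobolev inequality for $[u]$ and \eqref{mass} then give $\|u\|_\infty\le\ell^C(X+h)^{1/2}$. It follows that
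\[
\|\mathcal R\|_\infty\le R\|u\|_\infty\osc u+\osc F\le\ell^Ce^{-\ell/8}(X+h+\mathcal A).
\]
By Lemma~\ref{lem:crude}, \eqref{hsharp} and \eqref{sum}, we have $\int_{t_1}^{t_2}\|\mathcal R\|_\infty\,dt\lesssim1+t_2-t_1$. Along each particle path, \eqref{rod} now yields
\[
\nu\log\frac{\rho(t_2)}{\rho(t_1)}+\int_{t_1}^{t_2}P\,dt\le C_1(1+t_2-t_1)
\]
for a constant $C_1$. Set $\rho_1=\max\{M,C_1^{1/\gamma}\}$. If $\rho(t_2)>\rho_1$, take for $t_1$ the last earlier time at which $\rho=\rho_1$. We get $\rho\le\rho_1e^{C_1/\nu}$, which is less than $R/2$ for large $\ell_*$.
\end{proof}

From now on $\ell_*$ is fixed, and constants may depend on it. Since $\ell\le\ell_0+\log A$ and $X\le Ae^{\ell_0}$, we have obtained the bounds on $\rho$ and $\nabla u$ stated in Theorems~\ref{thm:main} and~\ref{thm:rod}, on $[0,T_{\max})$.

\section{Construction of solutions and the thin limit}\label{sec:construction}

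\subsection{Smooth solutions}

Suppose that $T_{\max}<\infty$. In this subsection, constants may depend on $\eps$, on $T_{\max}$ and on the smooth data.

By \eqref{lower} and \eqref{hsharp}, the density is bounded below. By \eqref{V1}, $V$ is bounded and $Z$ is integrable. Thus $\dot u\in L^2_tL^6_x$, and \eqref{flux} shows that $\zeta=e+\|G\|_{W^{1,6}}$ belongs to $L^2(0,T_{\max})$. From $d=(F+P)/\nu$ we get
\[
\|d\|_\infty+\|\omega\|_\infty\le C\zeta,\qquad\|\nabla^2u\|_6\le C\zeta(1+\|\nabla\rho\|_6).
\]
We use the Beale--Kato--Majda inequality \cite{BKM,HLX} in the form
\[
\|\nabla u\|_\infty\le C(1+\|d\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_6).
\]
The continuity equation gives
\[
\frac d{dt}\|\nabla\rho\|_6\le C\|\nabla u\|_\infty\|\nabla\rho\|_6+C\|\nabla^2u\|_6 .
\]
So $y=\log(e+\|\nabla\rho\|_6)$ satisfies $y'\le C\zeta(y+\log\zeta)$. Hence $\|\nabla\rho\|_6$ is bounded, and $\|u\|_{W^{2,6}}\le C\zeta$.

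Let $E=\|\rho\|_{H^3}^2+\|u\|_2^2+\|\nabla^3u\|_2^2$. Write the momentum equation as
\[
\partial_tu=a_0\Delta u+a_1\nabla d+d\,\nabla a_2-\nabla a_3-u\cdot\nabla u .
\]
The $a_j$ are smooth functions of $\rho$, with $a_0\ge1/C$ and $a_1\ge0$. They are bounded in $W^{1,6}$, and $\|a_j\|_{H^3}\le CE^{1/2}$.

Apply a second derivative $\partial^2$ to this equation and test with $-\Delta z$, where $z=\partial^2u$. Apply three derivatives to \eqref{CON} and test with $\partial^3\rho$. Estimating products in $L^6\times L^3$ and $L^\infty\times L^2$, we bound all commutators and lower-order terms in $L^2$ by $C(\zeta E^{1/2}+\|\nabla^3u\|_3)$. The one exception is $\rho\,\partial^3d$, which is at most $C\|\nabla^4u\|_2$. An integration by parts gives
\[
\int a_1\nabla\dv z\cdot\Delta z\ge-C\|\nabla a_1\|_6\|\nabla^2z\|_2\|\nabla z\|_3 .
\]
Since $\|\nabla^3u\|_3\le CE^{1/4}\|\nabla^4u\|_2^{1/2}$, Young's inequality yields $E'\le C\zeta^2E$. Thus $E$ is bounded, which contradicts $T_{\max}<\infty$. The smooth solution is therefore global.

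\subsection{Compactness}

Fix $M$ and $A$. Let $(\rho^n,u^n)$ be global smooth solutions obtained above, with $\eps_n$ either constant or tending to zero. Fix $T<\infty$. Constants may now depend on $A$ and $T$, but not on $n$.

By \eqref{mass}, \eqref{X2} and \eqref{V1},
\[
\sup_{[0,T]}\big(\|\rho^n\|_\infty+\|u^n\|_{H^1}+\|F^n\|_2\big)+\int_0^T(V+tZ)\,dt\le C .
\]
By \eqref{ell}, $F^n$ is bounded in $L^2_tH^1_x$. By \eqref{interp}, $\mathcal A\le Ct^{-3/8}(V+tZ)^{1/2}$. Hence $G^n$ is bounded in $L^{1+\delta}_tW^{1,4}_x$ for $\delta<\frac17$.

Furthermore, \eqref{mass} and \eqref{Fdot} show that
\[
\partial_tu^n=\dot u^n-u^n\cdot\nabla u^n\qquad\text{and}\qquad\partial_tF^n=\dot F^n-u^n\cdot\nabla F^n
\]
are bounded in $L^1((t_0,T)\times\Omega)$ for every $t_0>0$. By the Aubin--Lions--Simon lemma \cite{Si} and the $L^\infty_tL^2_x$ bounds, a subsequence of $(u^n,F^n)$ converges strongly in $L^2_{t,x}$ if $\eps_n$ is constant. If $\eps_n\to0$, the same holds for $(\langle u^n\rangle,\langle F^n\rangle)$. In that case $u^n-\langle u^n\rangle$ and $F^n-\langle F^n\rangle$ are $O(\eps_n)$ in $L^2_{t,x}$. We denote the limit by $(v,F)$.

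\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For large $n$, condition (b) holds, so the solutions are global. For $\varphi\in C^1$ they satisfy
\[
\partial_t\varphi(\rho^n)+\dv\big(\varphi(\rho^n)u^n\big)=\big(\varphi(\rho^n)-\rho^n\varphi'(\rho^n)\big)\frac{F^n+P(\rho^n)}{\nu(\rho^n)} .
\]
Average this identity and \eqref{flux} in $x_3$. The densities are uniformly bounded. So along a subsequence, the weak-$*$ limits of $\langle\varphi(\rho^n)\rangle$ are represented by probability measures $\pi_{t,x}$. Every nonlinear term is a bounded function of $\rho^n$ multiplied by factors that converge strongly. We may therefore pass to the limit, including in the initial terms, and we obtain \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rod}]
It remains to treat rough data. Mollify $(\rho_0,u_0)$, and in case (b) add $1/n$ to the density. For large $n$ the hypotheses hold with $2M$ in place of $M$, and we choose $c_0$ accordingly. The argument just given, without the average in $x_3$, produces a solution $(\pi,v,F)$ of \eqref{limit} on $\Omega$. The initial measures are the Dirac masses at $\rho_0(x)$. The $L^{1+\delta}_tW^{1,4}_x$ bound passes to the limit, so $\|F\|_\infty\in L^1(0,T)$.

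We show that $\pi_{t,x}$ is a Dirac mass. Let $\rho=\overline\xi$, and let $S=\overline{\xi^2}-\rho^2\ge0$ be the variance. The choice $\varphi=1$ gives $\dv v=\overline\Gamma$, and $\varphi=\xi$ gives the continuity equation for $(\rho,v)$. Since $\rho$ is bounded and $v\in L^\infty_tH^1_x$, this equation may be renormalized \cite{DL}:
\[
\partial_t\rho^2+\dv(\rho^2v)=-\rho^2\,\overline\Gamma .
\]
Subtracting it from \eqref{limit} with $\varphi=\xi^2$, we find
\[
\partial_tS+\dv(Sv)=-\overline{(\xi^2-\rho^2)(\Gamma(\xi)-\Gamma(\rho))}-\Gamma(\rho)S\le C(1+\|F\|_\infty)S .
\]
Here we used that $1/\nu$ and $P/\nu$ are Lipschitz on bounded intervals. Since $S$ vanishes initially, Gr\"onwall's inequality gives $S=0$.

Thus $F=\nu(\rho)\dv v-P(\rho)$, and $(\rho,v)$ is a global weak solution. The stated bounds, including the lower bound \eqref{lower} in case (a), pass to the limit.
\end{proof}

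\end{document}
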